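\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\title{Nucleon Decay Branching Fractions in Flipped SU(5)\\ with Arbitrary Yukawa Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known upper limits on ratios of nucleon decay widths in flipped SU(5) assume a symmetric down-quark mass matrix, and non-renormalizable Yukawa couplings can violate them by an arbitrarily large factor. In this paper, we derive limits that hold for gauge-boson exchange with any flavor structure. The seven independent pion and kaon widths obey one equality and one two-sided inequality. We also prove the converse: every set of widths that obeys these conditions, with the inequality tightened by $1\%$, is realized by some flavor structure. In particular, no choice of Yukawa couplings allows flipped SU(5) to imitate gauge-boson exchange in the minimal SU(5). Of the two lepton mixing parameters that enter the widths, one can still be determined exactly, and the other is confined to an interval whose end points are essentially optimal.
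\end{abstract}

\section{Introduction}

Grand unified theories (GUTs) based on flipped $\mathrm{SU}(5)\times\mathrm{U}(1)$~\cite{Barr,DKN,AEHN} need only small Higgs representations, contain right-handed neutrinos, and separate the Higgs doublets from their color-triplet partners through the missing-partner mechanism. The same mechanism suppresses the dimension-five baryon-number violating operators~\cite{EHKN}, so that nucleon decay is usually governed by the exchange of the heavy gauge bosons.

The resulting branching fractions are well understood for renormalizable Yukawa couplings~\cite{ELNO,DP1,EGNNO}. The decay $p\to K^+\bar\nu$ is then absent, and the only unknown flavor input is a unitary matrix $U_\ell$ in the lepton sector. Hamaguchi, Hor, Nagata, and Takahashi~\cite{HHNT} showed that $U_\ell$ enters through two angles, $\phi$ and $\xi$, that these angles are fixed by the ratios $R_\ell=\Gamma(p\to\pi^0\ell^+)/\Gamma(n\to\pi^0\bar\nu)$, and that
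\begin{equation}
R_e+R_\mu\le |V_{ud}|^2\simeq0.95~.
\label{eq:old}
\end{equation}
Since gauge-boson exchange in the minimal SU(5) gives $R_e\simeq5$, this limit separates the two theories.

These conclusions, however, rest on the symmetry of the down-quark mass matrix, which is lost once higher-dimensional operators are included. A second unknown unitary matrix then appears. Dorsner and Fileviez P\'erez~\cite{DP1} wrote down the amplitudes for this general case and concluded that the theory cannot be tested unless its flavor structure is known. They also showed that all of the tree-level amplitudes can be made to vanish~\cite{DP2}. Later studies have examined the sensitivity of nucleon lifetimes to Planck-suppressed operators~\cite{KM,EEHNO} and to vector-like fermions~\cite{CHIS} in various GUTs, as well as correlations among channels in effective field theory~\cite{BGHSS,HHNT2}. To our knowledge, no replacement for Eq.~\eqref{eq:old} is known for a general flavor structure, nor is it known which branching fractions flipped SU(5) can produce.

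In this paper, we answer both questions. Although the overall rate can be rotated away, the ratios of widths remain constrained. We derive an upper limit on $R_e+R_\mu$, Eq.~\eqref{eq:linear}, in which the unknown quark mixing is replaced by the widths of the kaon channels. We then determine the whole allowed region of widths up to a $1\%$ change in one inequality, Eqs.~\eqref{eq:product}, \eqref{eq:nec}, and \eqref{eq:suf}, and find how well $\phi$ and $\xi$ can be measured. Finally, we extend the upper limit to non-unitary mixing.

\section{Nucleon decay in flipped SU(5)}

We use the notation of Ref.~\cite{HHNT}. The matter multiplets $F_i=\mathbf{10}_{1}$, $\bar f_i=\bar{\mathbf 5}_{-3}$, and $\ell^c_i=\mathbf 1_5$ contain $(Q,d^c,\nu^c)$, $(u^c,L)$, and $e^c$, respectively. The GUT symmetry is broken by $H=\mathbf{10}_1$ and $\bar H=\overline{\mathbf{10}}_{-1}$, and the doublet $H_d$ lies in $h=\mathbf 5_{-2}$. As in Ref.~\cite{HHNT}, we assume that gauge-boson exchange dominates nucleon decay and that the right-handed neutrinos are heavy. Supersymmetry plays no role in what follows.

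The renormalizable coupling $F_iF_jh$ is symmetric in $i$ and $j$. The operator
\begin{equation}
\frac{\eta^{ij}}{M_*^2}\,\epsilon_{abcde}\,F_i^{ab}H^{cd}F_j^{ef}\bar H_{fg}h^g~,
\end{equation}
with $M_*$ a cutoff scale, instead gives a coupling $d^c_iQ_jH_d$ with no symmetry. Since the Yukawa couplings of the light quarks are small, such terms can change the mixing angles substantially. We therefore regard all Yukawa matrices as free and write
\begin{equation}
F_i\supset\bigl\{Q_i,~(VW^*)_{ij}d^c_j\bigr\}~,\qquad
\bar f_i=\bigl\{u^c_i,~(U_\ell^*)_{ij}L_j\bigr\}~,\qquad
Q_i=\begin{pmatrix}u_i\\V_{ij}d_j\end{pmatrix}~.
\end{equation}
Here the charged fermions are mass eigenstates, $V$ is the Cabibbo--Kobayashi--Maskawa (CKM) matrix, and $U_\ell$ and $W$ are unitary. These two matrices only specify which fields share a multiplet, so the observed masses and mixing angles do not restrict them. The case treated in Ref.~\cite{HHNT} is that of a diagonal $W$. Up to phases, $W^T$ is the matrix $V_4$ of Ref.~\cite{DP1}.

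We choose the quark phases so that $V_{ud}$, $V_{us}$, and $V_{ub}$ are real and positive, and define
\begin{equation}
c=V_{ud}~,\qquad s=\sqrt{1-c^2}~,\qquad t=\frac{V_{ub}}{V_{us}}~,\qquad B=\frac{s^2}{V_{us}}~.
\end{equation}
For $V_{us}=0.225$ and $V_{ub}=0.0037$~\cite{PDG}, we have $c=0.9744$, $s=0.2250$, $t=0.0164$, and $B=0.2251$.

Gauge-boson exchange generates the operator $u_i^{c\dagger}d_j^{c\dagger}Q_kL_l$ with the coefficient $(g_5^2/M_X^2)(U_\ell^*)_{il}(V^*W)_{kj}$, where $g_5$ and $M_X$ are the SU(5) gauge coupling and gauge-boson mass~\cite{DP1}. At the hadronic scale, with color indices suppressed,
\begin{equation}
\mathcal L_{\rm eff}=\lambda\sum_{j,l}(U_\ell^*)_{1l}\,(ud_j)_R
\Bigl[(VW)_{1j}\,(ue_l)_L-\sum_mW_{mj}\,(d_m\nu_l)_L\Bigr]+\mathrm{h.c.}~,
\label{eq:leff}
\end{equation}
where $\lambda=Ag_5^2/M_X^2$ and $A$ is the flavor-universal renormalization factor from gauge interactions~\cite{EGNNO}.

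We need four hadron matrix elements,
\begin{align}
\langle\pi^0|(ud)_Ru_L|p\rangle&=h_\pi~, &
\langle K^0|(us)_Ru_L|p\rangle&=h_K~,\nonumber\\
\langle K^+|(us)_Rd_L|p\rangle&=-\alpha h_K~, &
\langle K^+|(ud)_Rs_L|p\rangle&=-\beta h_K~.
\end{align}
The lattice results of Ref.~\cite{Yoo} correspond to $h_\pi=-0.112~\mathrm{GeV}^2$, $h_K=0.0854~\mathrm{GeV}^2$, $\alpha\simeq0.47$, and $\beta\simeq1.3$, with uncertainties of $\mathcal O(10)\%$. The upper limits below require only $0<\alpha<1$ and $\beta>0$.

The neutron matrix elements follow from isospin. The commutator of $(us)_Ru_L$ with the raising operator is $(us)_Rd_L+(ds)_Ru_L$. Taking it between $\langle K^+|$ and $|p\rangle$ gives $\langle K^+|(ds)_Ru_L|p\rangle=-(1-\alpha)h_K$. The $u\leftrightarrow d$ relations of Ref.~\cite{ASS} then read
\begin{align}
\langle K^0|(us)_Rd_L|n\rangle&=-\langle K^+|(ds)_Ru_L|p\rangle=(1-\alpha)h_K~,\nonumber\\
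\langle K^0|(ud)_Rs_L|n\rangle&=\langle K^+|(ud)_Rs_L|p\rangle=-\beta h_K~,
\end{align}
and $|\langle\pi^0|(ud)_Rd_L|n\rangle|=|h_\pi|$.

Let $G_M=(m_N/32\pi)(1-m_M^2/m_N^2)^2h_M^2$ for $M=\pi,K$, where $m_N$ is the nucleon mass. Numerically, $\sqrt{G_K/G_\pi}\simeq0.56$. After summing over neutrino flavors, the widths are
\begin{align}
\Gamma(p\to\pi^0\ell_i^+)&=G_\pi\lambda^2|(U_\ell)_{1i}|^2\,|(VW)_{11}|^2~,\nonumber\\
\Gamma(p\to K^0\ell_i^+)&=G_K\lambda^2|(U_\ell)_{1i}|^2\,|(VW)_{12}|^2~,\nonumber\\
\Gamma(n\to\pi^0\bar\nu)&=G_\pi\lambda^2|W_{11}|^2~,\nonumber\\
\Gamma(p\to K^+\bar\nu)&=G_K\lambda^2|\beta W_{21}+\alpha W_{12}|^2~,\nonumber\\
\Gamma(n\to K^0\bar\nu)&=G_K\lambda^2|\beta W_{21}-(1-\alpha)W_{12}|^2~,
\label{eq:widths}
\end{align}
with $\ell_1=e$ and $\ell_2=\mu$. The widths of $n\to\pi^-\ell_i^+$, $p\to\pi^+\bar\nu$, and the $\eta$ channels are fixed multiples of the pion widths above. These seven widths thus contain all the information on decays into a pseudoscalar meson and an antilepton. As in Ref.~\cite{HHNT}, we neglect lepton masses,\footnote{A correction linear in $m_\mu/m_N$ needs operators with both lepton chiralities~\cite{HHNT2}, and is therefore absent for Eq.~\eqref{eq:leff}.} isospin breaking, and electromagnetic corrections. All of our statements refer to Eq.~\eqref{eq:widths}. We also adopt from Ref.~\cite{HHNT} the parametrization
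\begin{equation}
|(U_\ell)_{11}|=\cos\phi\cos\xi~,\qquad|(U_\ell)_{12}|=\sin\phi\cos\xi~,\qquad0\le\phi,\xi\le\pi/2~.
\end{equation}

A simple example shows that Eq.~\eqref{eq:old} fails for a general $W$. For a rotation with $W_{11}=W_{22}=\cos\vartheta$ and $W_{21}=-W_{12}=\sin\vartheta$, we find
\begin{equation}
R_e+R_\mu=(V_{ud}+V_{us}\tan\vartheta)^2\cos^2\xi~,
\end{equation}
which is unbounded. Already for $\tan\vartheta=0.3$ and $\xi=0$ it equals $1.09$, while $\Gamma(p\to K^+\bar\nu)$ is only $2\%$ of $\Gamma(n\to\pi^0\bar\nu)$.

\section{Results}

We express the widths through five non-negative observables,
\begin{gather}
x^2=\frac{\Gamma(n\to\pi^0\bar\nu)}{G_\pi}~,\qquad
k_p^2=\frac{\Gamma(p\to K^+\bar\nu)}{G_K}~,\qquad
k_n^2=\frac{\Gamma(n\to K^0\bar\nu)}{G_K}~,\nonumber\\
y_\pi^2=\sum_{\ell=e,\mu}\frac{\Gamma(p\to\pi^0\ell^+)}{G_\pi}~,\qquad
y_K^2=\sum_{\ell=e,\mu}\frac{\Gamma(p\to K^0\ell^+)}{G_K}~,
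\end{gather}
and write $y_\pm=y_\pi\pm ty_K$. The lepton and quark mixings factorize in Eq.~\eqref{eq:widths}, as they do in the amplitudes of Ref.~\cite{DP1}. It follows at once that
\begin{equation}
\Gamma(p\to\pi^0e^+)\,\Gamma(p\to K^0\mu^+)=\Gamma(p\to\pi^0\mu^+)\,\Gamma(p\to K^0e^+)~,
\label{eq:product}
\end{equation}
and that $\tan^2\phi$ is the ratio of the $\mu^+$ width to the $e^+$ width for either meson, whatever $W$ is.

We next relate the charged-lepton channels to the antineutrino channels. Without quark mixing, this is the classic consequence of $\mathrm{SU}(2)_L$ and isospin~\cite{Weinberg,WZ}. With mixing, the $p\to\pi^0\ell^+$ amplitude is proportional to $V_{ud}W_{11}+V_{us}W_{21}+V_{ub}W_{31}$, and we have to control the last two terms.

The element $W_{21}$ is limited by the two $K\bar\nu$ channels. Let $z=\lambda|W_{21}|$ and $w=\lambda|W_{12}|$, and let $\theta$ be the relative phase of the two $K\bar\nu$ amplitudes in Eq.~\eqref{eq:widths}. Solving for $W_{21}$ and $W_{12}$ gives
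\begin{equation}
z(\theta)=\frac1\beta\bigl|(1-\alpha)k_p+\alpha k_ne^{i\theta}\bigr|~,\qquad
w(\theta)=\bigl|k_p-k_ne^{i\theta}\bigr|~.
\label{eq:zw}
\end{equation}
Since $\theta$ is not measured, we define the observables\footnote{The maximum is elementary. With $\gamma=\alpha(1-\alpha)$ and $S^2=(1-\alpha)k_p^2+\alpha k_n^2$, we have $\beta^2z^2+\gamma w^2=S^2$ for every $\theta$. Hence $Bz+tw$ is concave in $w$, and is largest at the point of $[\,|k_p-k_n|,\,k_p+k_n]$ closest to $tS/\sqrt{\gamma(t^2+\gamma B^2/\beta^2)}$.}
\begin{equation}
D=\max_\theta\bigl[Bz(\theta)+tw(\theta)\bigr]~,\qquad\Delta=cx+D~.
\label{eq:D}
\end{equation}
The choice $\theta=0$ and the triangle inequality give, respectively,
\begin{equation}
\frac B\beta\bigl[(1-\alpha)k_p+\alpha k_n\bigr]\le D\le
\frac B\beta\bigl[(1-\alpha)k_p+\alpha k_n\bigr]+t(k_p+k_n)~.
\label{eq:Dlin}
\end{equation}

The element $W_{31}$ is harder to control, because it appears in none of the antineutrino widths. We cannot drop it on the grounds that $V_{ub}$ is small, since $W_{11}$, $W_{21}$, and $W_{12}$ may all be smaller still. We shall see that unitarity ties it to the kaon channels. Consider the orthonormal basis
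\begin{equation}
(1,0,0)~,\qquad\frac1s(0,V_{us},V_{ub})~,\qquad\frac1s(0,-V_{ub},V_{us})~,
\end{equation}
and let $(a_j,f_j,q_j)$ be the components of the $j$-th column of $\lambda W$ in this basis, for $j=1,2$. We also set
\begin{equation}
v_j=\lambda(VW)_{1j}=ca_j+sf_j~,\qquad P_j=|v_j|~,\qquad T=s|q_1|~.
\end{equation}
Then $|a_1|=x$, $|a_2|=w$, $y_\pi=P_1\cos\xi$, and $y_K=P_2\cos\xi$. From $\lambda W_{21}=(V_{us}f_1-V_{ub}q_1)/s$, we obtain the identity
\begin{equation}
v_1-ca_1=sf_1=B\lambda W_{21}+ts\,q_1~.
\label{eq:identity}
\end{equation}

In the new basis, the rows and columns of $\lambda W$ still have length $\lambda$. Comparing the third row with the second column, and the second row with the first column, we find
\begin{equation}
|q_1|^2\le|a_2|^2+|f_2|^2~,\qquad|f_2|^2\le|a_1|^2+|q_1|^2~.
\label{eq:unit}
\end{equation}
Since $sf_2=v_2-ca_2$, these imply
\begin{equation}
|v_2-ca_2|-sx\le T\le\sqrt{|v_2-ca_2|^2+s^2w^2}\le P_2+w~,
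\label{eq:T}
\end{equation}
where the last step uses $|v_2-ca_2|^2+s^2w^2=P_2^2+w^2-2c\,\mathrm{Re}(v_2^*a_2)$.

Equations~\eqref{eq:identity} and \eqref{eq:T} give $|P_1-cx|\le Bz+tT\le D+tP_2$. Multiplying by $\cos\xi$, we obtain
\begin{equation}
y_-\le(cx+D)\cos\xi~,\qquad y_+\ge(cx-D)\cos\xi~.
\label{eq:master}
\end{equation}
To bound $y_-$ from below, we use $tT\le P_1+cx+Bz$, which also follows from Eq.~\eqref{eq:identity}, and the second inequality in Eq.~\eqref{eq:unit}:
\begin{align}
tP_2\le tw+ts|f_2|&\le tw+\sqrt{t^2s^2x^2+(cx+P_1+Bz)^2}\nonumber\\
&\le P_1+\sqrt{c^2+t^2s^2}\,x+D~.
\end{align}
Numerically, $\sqrt{c^2+t^2s^2}<(1+10^{-5})c$. Hence, for all $U_\ell$ and $W$,
\begin{equation}
\boxed{\;|y_\pi-ty_K|\le(1+10^{-5})\,\Delta\;}~.
\label{eq:nec}
\end{equation}

The first inequality in Eq.~\eqref{eq:master}, combined with Eq.~\eqref{eq:Dlin}, gives the generalization of Eq.~\eqref{eq:old}:
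\begin{equation}
y_\pi\le V_{ud}\,x+\Bigl[\frac{(1-\alpha)B}{\beta}+t\Bigr]k_p+\Bigl[\frac{\alpha B}{\beta}+t\Bigr]k_n+t\,y_K~.
\label{eq:linear}
\end{equation}
With central values of the inputs, and coefficients rounded upward, this reads
\begin{align}
\sqrt{\Gamma(p\to\pi^0\ell^+)}\le{}&0.975\sqrt{\Gamma(n\to\pi^0\bar\nu)}+0.20\sqrt{\Gamma(p\to K^+\bar\nu)}\nonumber\\
&+0.18\sqrt{\Gamma(n\to K^0\bar\nu)}+0.030\sqrt{\Gamma(p\to K^0\ell^+)}~,
\label{eq:numeric}
\end{align}
where the $\ell^+$ widths are summed over $e^+$ and $\mu^+$. The first coefficient needs no lattice input. The four coefficients add up to less than $\sqrt2$, so at least one of the four widths on the right must exceed half of a nonzero $\Gamma(p\to\pi^0\ell^+)$. If the kaon channels follow the renormalizable pattern, $k_p=k_n=0$ and $y_K/y_\pi=V_{us}/V_{ud}$, Eq.~\eqref{eq:linear} gives $R_e+R_\mu\le V_{ud}^2/(1-V_{ub}/V_{ud})^2$. This recovers Eq.~\eqref{eq:old} to $0.8\%$ without the assumption that $W$ is diagonal.

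The new limit is still strong enough to discriminate between GUTs. For gauge-boson exchange in the standard SU(5) with a symmetric up-quark mass matrix, the coefficients in Eq.~(7) of Ref.~\cite{DP1} give\footnote{The operators containing $d_R$ and $s_R$ couple to orthogonal neutrino states in this case, and do not interfere. The bound on $y_K$ follows from the triangle inequality. We take the renormalization factors of the two SU(5) operators to be equal, as in Ref.~\cite{HHNT}.}
\begin{equation}
\frac{k_p^2}{x^2}=\alpha^2+\frac{\beta^2V_{us}^2}{c^2}~,\qquad
\frac{k_n^2}{x^2}=(1-\alpha)^2+\frac{\beta^2V_{us}^2}{c^2}~,\qquad
\frac{y_K^2}{x^2}\le\frac{1+(1+V_{us})^2}{c^2}~,
\label{eq:su5}
\end{equation}
that is, $k_p/x\simeq0.56$, $k_n/x\simeq0.61$, and $y_K/x\le1.63$. With these kaon widths, Eq.~\eqref{eq:linear} requires
\begin{equation}
R_e+R_\mu\le1.3~,
\end{equation}
whereas the minimal SU(5) predicts $R_e=[1+(1+c^2)^2]/c^2\simeq5$~\cite{EGNNO,HHNT}. No flavor structure in flipped SU(5) can therefore reproduce this pattern. To close the gap, the three kaon coefficients in Eq.~\eqref{eq:linear} would have to be more than eight times larger, which is far beyond the lattice uncertainty.

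We now show that essentially no further constraint exists. Namely, any seven non-negative widths that satisfy Eq.~\eqref{eq:product} and
\begin{equation}
\boxed{\;|y_\pi-ty_K|\le0.99\,\Delta\;}
\label{eq:suf}
\end{equation}
are given by Eq.~\eqref{eq:widths} for some $\lambda$, $U_\ell$, and $W$. The proof uses the numerical inputs only through
\begin{equation}
c\ge0.974~,\qquad s^2\le0.051~,\qquad ts\le0.01c~,\qquad B\min(\alpha,1-\alpha)\ge4t\beta~,
\label{eq:inputs}
\end{equation}
where the last condition reads $0.106\ge0.086$ for the central values.

First, we note that $a_1$, $a_2$, $v_1$, $v_2$, and the phase of $q_1$ can be chosen freely. This is an instance of the standard unitary dilation of a matrix. Given $a_j$ and $v_j$, not all zero, set $f_j=(v_j-ca_j)/s$ and let $\lambda$ be the largest singular value of
\begin{equation}
\mathcal M=\begin{pmatrix}a_1&a_2\\f_1&f_2\end{pmatrix}~.
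\end{equation}
The matrix $\lambda^2-\mathcal M^\dagger\mathcal M$ is positive semi-definite with rank at most one. Its elements can thus be written as $q_j^*q_k$, with the common phase of $q_1$ and $q_2$ arbitrary. The two vectors $(a_j,f_j,q_j)/\lambda$ are then orthonormal, and a third column completes them to a unitary $W$. In this construction, $T=s\sqrt{\lambda^2-|a_1|^2-|f_1|^2}$ is a continuous function of $a_j$ and $v_j$.

Second, we reduce the problem to a single equation. From now on, $z$ and $w$ denote the values of Eq.~\eqref{eq:zw} at the maximum in Eq.~\eqref{eq:D}, so that $\Delta=cx+Bz+tw$. We take
\begin{equation}
|a_1|=x~,\qquad|a_2|=w~,\qquad v_1=ry_\pi~,\qquad v_2=ry_K~,
\end{equation}
and look for phases and a number $r\ge1$ such that
\begin{equation}
\Phi\equiv v_1-ca_1-ts\,q_1\qquad\text{satisfies}\qquad|\Phi|=Bz~.
\label{eq:goal}
\end{equation}
By Eq.~\eqref{eq:identity}, this means $\lambda|W_{21}|=z$. We can then rephase the first two columns of $W$ so that $\beta\lambda W_{21}=(1-\alpha)k_p+\alpha k_ne^{i\theta}$ and $\lambda W_{12}=k_p-k_ne^{i\theta}$. This reproduces $k_p$ and $k_n$ and leaves $x$, $P_1$, and $P_2$ unchanged. The choice $\cos\xi=1/r$ reproduces $y_\pi$ and $y_K$. Lastly, Eq.~\eqref{eq:product} ensures that a single $\phi$ divides both of them correctly between $e^+$ and $\mu^+$.

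We need two estimates. Equations~\eqref{eq:Dlin} and \eqref{eq:inputs} give
\begin{equation}
tw\le t(k_p+k_n)\le D/4~,\qquad\text{and hence}\qquad tsx+0.04\,tw\le0.01\Delta~.
\label{eq:slack}
\end{equation}
For $a_2=-w$, Eq.~\eqref{eq:T} gives $T\ge P_2+cw-sx$. As $1-c<0.04$, it follows that
\begin{equation}
tT\ge tP_2+tw-0.01\Delta\qquad(a_2=-w)~.
\label{eq:Tlow}
\end{equation}
For $a_2=w$ and $P_2\ge3.9w$, we have $P_2-cw\ge2.9w$, and Eq.~\eqref{eq:T} gives
\begin{equation}
T\le P_2-cw+\frac{s^2w}{5.8}\le P_2-0.96w\qquad(a_2=w,~P_2\ge3.9w)~.
\label{eq:Tup}
\end{equation}
For any phases, moreover, $|T-P_2|\le w+sx$. We distinguish three cases, and set $r_0=0.99\Delta/|y_-|\ge1$ in the first two.

\begin{enumerate}
\item[(i)] $y_->0$. Take $a_1=x$, $a_2=-w$, and $q_1\ge0$, so that $\Phi(r)=ry_\pi-cx-tT$. By Eq.~\eqref{eq:Tlow},
\begin{equation}
\Phi(r_0)\le0.99\Delta-cx-tw+0.01\Delta=Bz~.
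\end{equation}
Since $\Phi(r)-ry_-$ is bounded, $\Phi\to+\infty$ as $r\to\infty$. By continuity, $\Phi=Bz$ for some $r\ge r_0$.

\item[(ii)] $y_-<0$. Take $a_1=-x$, $a_2=w$, and $q_1\ge0$, so that $\Phi(r)=ry_\pi+cx-tT$. At $r=r_0$ we have $tP_2\ge r_0|y_-|=0.99\Delta\ge3.9tw$. Equations~\eqref{eq:Tup} and \eqref{eq:slack} then give
\begin{equation}
\Phi(r_0)\ge-0.99\Delta+cx+0.96tw\ge-Bz~.
\end{equation}
Now $\Phi\to-\infty$ as $r\to\infty$, and so $\Phi=-Bz$ for some $r\ge r_0$.

\item[(iii)] $y_-=0$. If $y_K>0$, fix $r\ge1$ so large that $P_2\ge3.9w$, $P_1=tP_2\ge cx$, and $2t(P_2-w-sx)\ge Bz$. Take $a_1=xe^{i\psi}$ and $a_2=-we^{i\psi}$. At $\psi=0$, the quantity $|v_1-ca_1|-tT$ is at most $-(c-ts)x-tcw\le0$. At $\psi=\pi$, it is at least $cx+0.96tw\ge0$. It therefore vanishes at some $\psi$. At that point, varying the phase of $q_1$ makes $|\Phi|$ take every value in $[0,2tT]$, which includes $Bz$. If $y_K=y_\pi=0$, we carry out the same construction with $v_1=tv_2$ large, and set $\cos\xi=0$.
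\end{enumerate}
This completes the proof. Equations~\eqref{eq:nec} and \eqref{eq:suf} locate the boundary of the allowed region to $1\%$ of $\Delta$. In addition, the upper bound in Eq.~\eqref{eq:Dlin} is an equality when $k_p$ or $k_n$ vanishes. By keeping only one of $x$, $k_p$, $k_n$, and $y_K$ nonzero, we see that none of the four coefficients in Eq.~\eqref{eq:linear} can be lowered by more than $1\%$. In particular, no channel can be left out.

Let us turn to the lepton mixing parameters. We have seen that $\phi$ is determined exactly. For $y_\pi>0$ and $cx>D$, Eq.~\eqref{eq:master} confines $\xi$ to
\begin{equation}
\frac{y_\pi-ty_K}{cx+D}\le\cos\xi\le\frac{y_\pi+ty_K}{cx-D}~.
\label{eq:xi}
\end{equation}
By Eq.~\eqref{eq:Dlin}, upper limits on the kaon widths are enough to use this interval. For the renormalizable pattern, it fixes $\cos\xi$ to $\pm0.4\%$ around the value $\sqrt{R_e+R_\mu}/V_{ud}$ of Ref.~\cite{HHNT}.

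Both end points are essentially optimal. For $0<y_-\le0.99\Delta$, case (i) provides a model with $\cos\xi\le y_-/(0.99\Delta)$. For the upper end, suppose that it does not exceed one. Take $a_1=x$, $a_2=-w$, and $q_1\le0$, so that $\Phi(r)=ry_\pi-cx+tT$. Equations~\eqref{eq:T} and \eqref{eq:Tlow} give
\begin{equation}
ry_+-(cx-D)-0.01\Delta\le\Phi(r)+Bz\le ry_+-(cx-D)~.
\end{equation}
Hence $\Phi=-Bz$ for some $r$ between $(cx-D)/y_+\ge1$ and $(cx-D+0.01\Delta)/y_+$. This gives a model with the same seven widths and $\cos\xi\ge y_+/(cx-D+0.01\Delta)$. Thus each end point in Eq.~\eqref{eq:xi} is reached up to a shift of $0.01\Delta$ in its denominator, and the remaining ambiguity in $\xi$ cannot be removed by measuring these widths more precisely.

Finally, we relax the unitarity of $U_\ell$ and $W$. Mixing with vector-like matter, or wave-function renormalization by the third-generation Yukawa couplings, preserves the form of Eq.~\eqref{eq:leff} but makes these matrices non-unitary. For $U_\ell$ this has no effect, since the norm of its first row can be absorbed into $\lambda$. Suppose that the singular values of the $3\times2$ matrix formed by the first two columns of $\lambda W$ obey $\sigma_{\max}\le\rho\,\sigma_{\min}$, and that $\delta\equiv t\sqrt{\rho^2-1}<1$, which holds for $\rho\le60$.

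Let $m_j^2=|a_j|^2+|f_j|^2$. Acting with this matrix on a unit vector $(\zeta_1,\zeta_2)$ that satisfies $q_1\zeta_1+q_2\zeta_2=0$, we find $\sigma_{\min}^2\le m_1^2+m_2^2$ from the Cauchy--Schwarz inequality. We also have $\sigma_{\max}^2\ge m_1^2+|q_1|^2$. Therefore,
\begin{equation}
|q_1|\le\sqrt{\rho^2-1}\,m_1+\rho\,m_2\le\sqrt{\rho^2-1}\,(x+|f_1|)+\frac\rho s(P_2+w)~.
\end{equation}
The identity~\eqref{eq:identity} does not rely on unitarity, and now gives $(1-\delta)s|f_1|\le\delta sx+Bz+\rho t(P_2+w)$, with $z=\lambda|W_{21}|$ and $w=\lambda|W_{12}|$ again. Since $|P_1-cx|\le s|f_1|$, we arrive at
\begin{equation}
|y_\pi-cx\cos\xi|\le\frac{(\delta sx+D_\rho)\cos\xi+\rho\,ty_K}{1-\delta}~,\qquad
D_\rho=\max_\theta\bigl[Bz(\theta)+\rho\,tw(\theta)\bigr]~.
\label{eq:robust}
\end{equation}
This reduces to Eq.~\eqref{eq:master} for $\rho=1$. For the kaon widths in Eq.~\eqref{eq:su5}, it gives $R_e+R_\mu\le1.6$ for $\rho=3$ and $R_e+R_\mu\le2.9$ for $\rho=10$, both still below the minimal SU(5) value. Some restriction on $\rho$ is unavoidable: columns proportional to $(0,0,1)$ and $(0,-V_{ub},V_{us})$ give $x=k_p=k_n=y_K=0$ with $y_\pi\ne0$.

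\section{Conclusions and discussion}

We have shown that flipped SU(5) can be tested through nucleon decay branching fractions without any knowledge of its Yukawa couplings. Gauge-boson exchange always satisfies Eqs.~\eqref{eq:product} and \eqref{eq:nec}, and every pattern that satisfies Eqs.~\eqref{eq:product} and \eqref{eq:suf} occurs for some flavor structure. The upper limit of Ref.~\cite{HHNT} is replaced by Eq.~\eqref{eq:numeric}, which the minimal SU(5) violates by a factor of about four in the width. The angle $\phi$ remains measurable, and $\xi$ is restricted to the interval~\eqref{eq:xi}. An observation of $p\to K^+\bar\nu$ would exclude only the version of the theory with a symmetric down-quark mass matrix, whereas a violation of Eq.~\eqref{eq:product} or \eqref{eq:nec} would exclude flipped SU(5) gauge-boson exchange with any unitary mixing as the sole source of the decays.

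The $1\%$ accuracy quoted above concerns the flavor ambiguity in Eq.~\eqref{eq:widths}. A comparison with data must also include lattice errors and radiative, isospin-breaking, and nuclear corrections, which can be larger. Models in which color-triplet Higgs exchange is significant lie outside our analysis. On the experimental side, the limits on $n\to\pi^0\bar\nu$ and $n\to K^0\bar\nu$ are of order $10^{33}$ years~\cite{SKpinu,SKKnu}, compared with $2.4\times10^{34}$ years for $p\to\pi^0e^+$~\cite{SKpie}. If the latter decay is discovered, the use of Eq.~\eqref{eq:numeric} will therefore call for much better sensitivity to both neutron channels.

\end{document}
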